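\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A sharp threshold for Ramsey, Paper, Scissors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the game Ramsey, Paper, Scissors, two players build a triangle-free graph on $n$ vertices. Proposer names pairs, Decider accepts or rejects each pair without seeing it, and Proposer wins if the final graph has an independent set of order $s$. Fox, He, and Wigderson showed that the threshold for $s$ has order $\sqrt n\log n$, and conjectured that it is sharp. We prove their conjecture by showing that the threshold is $\sqrt{2en}\,(\log n-\Theta(\log\log n))$. It is asymptotically optimal for Decider to accept each pair independently with probability $1/\sqrt{2n}$. We also show that if the triangle is replaced by any strictly $2$-balanced graph $H$ containing a cycle, then the threshold has order $n^{1/m_2(H)}\log n$, matching an upper bound of Guo and Warnke.
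\end{abstract}

\section{Introduction}

The Ramsey number $r(3,s)$ is the least $n$ such that every triangle-free graph on $n$ vertices has an independent set of order $s$. Erd\H os \cite{Er} proved that $r(3,s)=\Omega(s^2/\log^2 s)$ by removing the triangles from a random graph. The correct order is $s^2/\log s$, by results of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} and Kim \cite{Ki}, and Bohman \cite{Bo} showed that the triangle-free process attains it. The upper bound of Shearer \cite{Sh} and the recent construction of Hefty, Horn, King, and Pfender \cite{HHKP} place $r(3,s)$ between $(\frac12+o(1))s^2/\log s$ and $(1+o(1))s^2/\log s$.

Fox, He, and Wigderson \cite{FHW} introduced a game version of this problem, called Ramsey, Paper, Scissors. The game starts from the empty graph on $n$ vertices. In each turn, Proposer selects a pair that she has not selected before and whose addition would not create a triangle. At the same time Decider, who does not see this pair, says YES or NO. The pair becomes an edge if he says YES, and both moves are then revealed. When Proposer can no longer move, she wins if the graph has an independent set of order $s$. Let $RPS(n)$ be the largest $s$ for which she has a randomized strategy that wins with probability at least $1/2$ against every strategy of Decider.

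The main theorem of \cite{FHW} is that Proposer can win with high probability (w.h.p.)\ if $s\le 10^{-3}\sqrt n\log_2 n$, and that Decider can win w.h.p.\ if $s\ge10^3\sqrt n\log_2 n$. Its authors conjectured that there is a sharp threshold at $(C+o(1))\sqrt n\log_2 n$ for some constant $C$, and suspected that Decider can do no better than to answer at random. We prove the conjecture, with $C=\sqrt{2e}\ln 2\approx1.616$, and show that random answers are asymptotically optimal. We also find the order of the second term. From here on, logarithms are natural.

\begin{thm}\label{thm:main}
If $s\le\sqrt{2en}\,(\log n-30\log\log n)$, then Proposer can win w.h.p. If $s\ge\sqrt{2en}\,(\log n-2\log\log n+20)$, then Decider wins w.h.p.\ by saying YES independently with probability $1/\sqrt{2n}$ in each turn. In particular,
\[
RPS(n)=\sqrt{2en}\,\bigl(\log n-\Theta(\log\log n)\bigr).
\]
\end{thm}

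Fox, He, and Wigderson also asked about the $H$-game, in which a fixed graph $H$ is forbidden in place of the triangle. They asked for the analogous quantity $RPS(H;n)$, and whether random answers remain close to optimal. Write $v_F$ and $e_F$ for the numbers of vertices and edges of a graph $F$. The graph $H$ is \emph{strictly $2$-balanced} if, among its subgraphs $F$ with $v_F\ge3$, the ratio $(e_F-1)/(v_F-2)$ is maximized only by $F=H$. The maximum is denoted $m_2(H)$. Guo and Warnke \cite[Theorem 2]{GW} proved that $RPS(H;n)=O(n^{1/m_2(H)}\log n)$ for every such $H$, using a Decider who says YES independently with a fixed probability. To our knowledge, no matching lower bound was known for any such $H$ containing a cycle, apart from the triangle. We prove one for all of them.

\begin{thm}\label{thm:H}
Let $H$ be a strictly $2$-balanced graph containing a cycle. There is a constant $c_H>0$ such that Proposer can win the $H$-game w.h.p.\ if $s\le c_Hn^{1/m_2(H)}\log n$. Consequently,
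\[
RPS(H;n)=\Theta\bigl(n^{1/m_2(H)}\log n\bigr).
\]
\end{thm}

For example, $RPS(K_r;n)=\Theta(n^{2/(r+1)}\log n)$ and $RPS(C_r;n)=\Theta(n^{(r-2)/(r-1)}\log n)$ for every fixed $r\ge3$.

Section~\ref{sec:background} fixes terminology and outlines the strategies. Sections~\ref{sec:decider} and~\ref{sec:proposer} prove the two halves of Theorem~\ref{thm:main}, and Section~\ref{sec:H} proves Theorem~\ref{thm:H}. We end with some open problems.

Throughout, $n$ is large and $\eps=1/\log n$. An event holds \emph{with overwhelming probability} (w.o.p.)\ if it fails with probability $n^{-\omega(1)}$. We ignore rounding where it does not matter. We use the inequalities of Chernoff, Hoeffding, and McDiarmid in their standard forms; see \cite[Chapter 2]{JLR}.

\section{Background and Winning Strategies}\label{sec:background}

In the $H$-game, a non-edge is \emph{closed} if adding it would create a copy of $H$, and \emph{open} otherwise. An open pair is \emph{legal} if it has not been proposed. A pair that is not legal never becomes legal again. We call an independent set \emph{secured} if it contains no legal pair, since such a set stays independent to the end of the game.

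When we analyze a strategy for Proposer, we condition on Decider's random choices, so that he is deterministic. All our estimates are uniform in his strategy. At every moment there is then a \emph{pending answer}, the one he will give in the next turn, and it is determined by the history. (If the game is over, we let it be NO.) To \emph{try} a pair, Proposer proposes it if it is legal, and otherwise does nothing and uses no turn. In both cases, the \emph{answer} to the try is the answer that was pending. A pair that has been tried is no longer legal.

We will twice use the following \emph{two-list coupling}. Suppose that Proposer makes a sequence of identically distributed random draws, each independent of everything before it, and in particular of the pending answer. We may generate the draws from two independent infinite lists of independent samples. Whenever a draw is needed, we read the next entry of the \emph{YES list} or the \emph{NO list}, according to the pending answer. This does not change the distribution of the play. Moreover, if we cut a list after an independent Poisson number of entries with mean $\mu$, then distinct values appear in this initial segment independently, and a value of probability $\lambda$ appears with probability $1-e^{-\lambda\mu}$.

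Here is the reason for the constant $\sqrt{2e}$. Suppose that Decider says YES at rate $c/\sqrt n$. Proposer sets aside a \emph{target} set of $n^{1-o(1)}=o(n)$ vertices, and first proposes the pairs between the target and the other vertices. About an $e^{-c^2}$ fraction of the pairs inside the target remain open, so the target ends up with edge density about $ce^{-c^2}/\sqrt n$. This is largest at $c=1/\sqrt2$, where it equals $1/\sqrt{2en}$. A random graph of this order and density has independence number $(1+o(1))\sqrt{2en}\log n$.

Against a Decider who varies his rate, we use the central idea of \cite{FHW}. The game is divided into epochs, and Proposer hides the pairs inside one target among moves that close pairs in the next. If Decider keeps his rate high enough to defend the current target, then the next target has fewer open pairs, and he needs a higher rate still. Two things are needed to make this lossless. First, almost all vertices must take part in closing each target, so we use very small targets and reuse the remaining vertices in every epoch. Second, the independent sets in \cite{FHW} come from Shearer's theorem, which gives only half of the independence number of a random graph. We instead hide the pairs in such a way that, whatever Decider does at a low rate, the graph built in the target lies inside a binomial random subgraph of its open pairs.

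\section{Decider's winning strategy}\label{sec:decider}

In this section we prove the second half of Theorem~\ref{thm:main}. Let
\[
p=1/\sqrt{2n},\qquad k=\bigl\lceil\sqrt{2en}\,(\log n-2\log\log n+20)\bigr\rceil .
\]

\begin{thm}\label{thm:decider}
If Decider says YES independently with probability $p$ in each turn, then against any strategy of Proposer, w.h.p.\ the final graph has no independent set of order $k$.
\end{thm}

We follow the argument of \cite{FHW}, which goes back to Erd\H os \cite{Er}, and replace the lemma of Conlon, Fox, Grinshpun, and He \cite{CFGH} used there by an asymptotically exact estimate. For $G\sim G(n,p)$ and $S\subseteq V(G)$, let $O(S)$ be the set of pairs in $S$ that have no common neighbor outside $S$.

\begin{lem}\label{lem:open}
W.h.p., every set $S$ of $k$ vertices satisfies $|O(S)|\ge e^{-1/2}k^2/2-11k\sqrt n$.
\end{lem}

\begin{proof}
Fix $S$. For $v\notin S$ let $d_v$ be the number of neighbors of $v$ in $S$. Call $v$ \emph{heavy} if $d_v>n^{1/10}$, and \emph{light} otherwise.

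Let $X$ be the number of pairs in $S$ with no light common neighbor. Then
\[
\E X\ge(1-p^2)^n\binom k2=e^{-1/2}k^2/2-O(k).
\]
The variable $X$ is a function of the independent sets $N(v)\cap S$ for $v\notin S$, and changing one of them changes $X$ by at most $n^{1/5}/2$. By McDiarmid's inequality, $\Pr[X\le\E X-n]\le\exp(-8n^{3/5})$. There are only $\exp(O(\sqrt n\log^2n))$ choices of $S$, so w.h.p.\ $X>\E X-n$ for all of them.

Let $\xi_v=d_v$ if $v$ is heavy, and $\xi_v=0$ otherwise. Since $kp=O(\log n)$, for $d>n^{1/10}$ we have $\Pr[d_v=d]\le(ekp/d)^d\le n^{-d/11}$. Hence $\E\, n^{\xi_v/20}\le1+1/n$. By independence and Markov's inequality,
\[
\Pr\Bigl[\sum_{v\notin S}\xi_v\ge20k\Bigr]\le e\,n^{-k}.
\]
As $\binom nkn^{-k}\to0$, w.h.p.\ $\sum_v\xi_v<20k$ for all $S$. Also, w.h.p.\ $G$ has maximum degree at most $\sqrt n$. In that case at most $\sum_v\xi_v^2/2\le10k\sqrt n$ pairs in $S$ have a heavy common neighbor. The lemma follows, since $n+k=o(k\sqrt n)$.
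\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decider}]
No pair is proposed twice, so we may sample $G\sim G(n,p)$ in advance and accept a proposed pair exactly when it is an edge of $G$. Suppose that some $xy\in O(S)$ is an edge of $G$. Either $xy$ is accepted, or $x$ and $y$ have a common neighbor in the final graph, which must lie in $S$. In both cases $S$ is not independent in the final graph.

The set $O(S)$ is independent of $G[S]$. So the probability that some $k$-set $S$ satisfies the bound of Lemma~\ref{lem:open} while $O(S)$ contains no edge of $G$ is at most
\[
\binom nk\exp\Bigl(-p\bigl(e^{-1/2}k^2/2-11k\sqrt n\bigr)\Bigr)
\le\exp\Bigl(k\Bigl(\log\frac{en}k-\frac k{2\sqrt{2en}}+8\Bigr)\Bigr).
\]
Since $k\ge\sqrt n\log n$, we have $\log(en/k)\le\frac12\log n-\log\log n+1$. On the other hand, $k/(2\sqrt{2en})\ge\frac12\log n-\log\log n+10$. The probability is therefore at most $e^{-k}$.
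\end{proof}

\section{Proposer's winning strategy}\label{sec:proposer}

We now prove the first half of Theorem~\ref{thm:main}, in the following form.

\begin{thm}\label{thm:proposer}
Proposer has a strategy which, against any strategy of Decider, w.o.p.\ secures an independent set of order at least $\sqrt{2en}\,(\log n-30\log\log n)$.
\end{thm}

The strategy is built from the following procedure, which makes sense in any $H$-game.

\begin{Def}
Let $T$ be a set of vertices that currently contains no edges, and let $L$ be the set of pairs in $T$ that are currently legal. A \emph{test} of $T$ with parameters $(M_b,h_b,Y_b)_{b=1}^B$ consists of $B$ \emph{stages}, where stage $b$ has $M_b$ steps. In each step of stage $b$, Proposer does two things.
\begin{enumerate}
\item She makes an independent \emph{test draw}, which equals each pair of $L$ with probability $h_b/M_b$ and is otherwise \emph{blank}. If it is not blank, she tries it.
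\item She then makes one \emph{main try}, of a pair not contained in $T$.
\end{enumerate}
Stage $b$ is \emph{busy} if at least $Y_b$ of its main tries have answer YES. The test is \emph{admissible} if $B\le n$, $\sum_bh_b\ge\log^2n$, and for every $b$,
\[
h_b|L|\le\eps M_b\qquad\text{and}\qquad\log^4n\le Y_b\le\eps M_b.
\]
The \emph{density} of the test is
\[
p^*=(1+4\eps)\sum_{b=1}^B\frac{h_bY_b}{M_b}\exp\Bigl(-(1-3\eps)\sum_{a<b}h_a\Bigr).
\]
\end{Def}

For the triangle game, set
\[
N=\eps^7n,\qquad B=\eps^{-3},\qquad\rho_i=\frac{(1+\eps)^i}{\sqrt{2en}},
\]
and let $K$ be least with $\rho_K\ge\eps^{-9}/\sqrt n$. Then $K=O(\eps^{-1}\log\log n)\le\eps^{-2}$. Proposer sets aside $(K+1)B+1$ disjoint \emph{targets}, each of order $N$. The remaining vertices form a set $U$ with $|U|\ge(1-\eps)n$. Let $M=|U|N$, and let $T_0$ be one of the targets.

In \emph{epoch} $i$, for $i=0,1,\dots,K$, Proposer tests $T_i$ with $B$ stages and parameters
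\[
(M_b,h_b,Y_b)=(M,\eps,\rho_iM).
\]
For each stage she takes an unused target $T'$. The main tries of the stage are the $M$ pairs between $U$ and $T'$: for each $u\in U$ in turn, she tries the $N$ pairs from $u$ to $T'$ in a uniformly random order. At the end of the epoch, she lets $T_{i+1}$ be the one among these $B$ targets that contains the fewest open pairs. After epoch $K$ she plays arbitrarily.

Every main try is legal. Indeed, during its stage all neighbors of vertices of $T'$ lie in $U$, and $U$ contains no edges. Also, no pair inside a target is proposed before that target is tested.

\subsection{Tests and random subgraphs}

For a graph $L$, let $L_p$ be the random subgraph that keeps each edge independently with probability $p$. Our first lemma gives a lower bound on the independence number $\alpha(L_p)$ that depends only on the density of $L$. The proof combines a weak second moment bound with concentration, an idea of Frieze \cite{Fr}; see also \cite[Section 7.1]{JLR}. We use Talagrand's inequality in the following form \cite[Section 7.7]{AS}. Let $X$ be a function of independent coordinates which changes by at most $1$ when one coordinate changes, and suppose that the event $X\ge k$ can always be certified by $k$ coordinates. Then for all $t\ge0$,
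\begin{equation}\label{eq:talagrand}
\Pr[X\le k-t\sqrt k]\,\Pr[X\ge k]\le e^{-t^2/4}.
\end{equation}

\begin{lem}\label{lem:independent}
Let $L$ be a graph with $N\le n$ vertices and at most $qN^2/2$ edges. Suppose that
\begin{equation}\label{eq:conditions}
p\le\eps,\qquad q\le2,\qquad qk\ge\log^4n,\qquad k\,e^{(1+5\eps)pqk/2}\le\eps^4N.
\end{equation}
Then w.o.p.\ $\alpha(L_p)\ge(1-\eps)k$.
\end{lem}

\begin{proof}
Repeatedly delete a vertex whose degree exceeds $(1+\eps)q$ times the current number of vertices. If $N'$ vertices remain at the end, then counting the deleted edges gives $(1+\eps)q(N^2-N'^2)/2\le qN^2/2$, so $N'\ge\eps N\ge k$. We work inside the remaining graph, which has maximum degree at most $(1+\eps)qN'$.

Let $\mathcal S$ be the family of $k$-sets $S$ in this graph such that $L[S]$ has maximum degree at most $D=(1+3\eps)qk$. In a uniformly random $k$-set containing a given vertex, the degree of that vertex is hypergeometric with mean at most $(1+\eps)qk$. It exceeds $D$ with probability $e^{-\Omega(\eps^2qk)}=n^{-\omega(1)}$. Hence $|\mathcal S|\ge\frac12\binom{N'}k$.

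Write $e(S)$ for the number of edges of $L[S]$, and put
\[
X=\sum_{S\in\mathcal S}(1-p)^{-e(S)}\,\mathbf 1[S\text{ is independent in }L_p],\qquad w=(1-p)^{-D/2}.
\]
Then $\E X=|\mathcal S|$ and $w\le e^{(1+5\eps)pqk/2}$. For $S,S'\in\mathcal S$ we have $e(S\cap S')\le D|S\cap S'|/2$. So if $J$ is the order of the intersection of two independent uniformly random $k$-sets, then
\[
\frac{\E X^2}{(\E X)^2}=\frac1{|\mathcal S|^2}\sum_{S,S'\in\mathcal S}(1-p)^{-e(S\cap S')}\le4\,\E w^J.
\]
Since $\E\binom Jj\le\binom kj(k/N')^j$, we get
\[
\E w^J=\sum_j(w-1)^j\,\E\binom Jj\le e^{k^2w/N'}\le e^{\eps^3k}.
\]
By the Cauchy--Schwarz inequality, $\Pr[\alpha(L_p)\ge k]\ge\Pr[X>0]\ge e^{-\eps^3k}/4$.

Now apply \eqref{eq:talagrand} to $\alpha(L_p)$, with one coordinate for each vertex, recording its edges to earlier vertices. Taking $t=\eps\sqrt k$ gives
\[
\Pr[\alpha(L_p)\le(1-\eps)k]\le4e^{\eps^3k-\eps^2k/4}=n^{-\omega(1)}.\qedhere
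\]
\end{proof}

The next lemma transfers this to the game. It holds in every $H$-game.

\begin{lem}\label{lem:test}
Consider an admissible test of a set $T$ of order $N$, with $|L|\le qN^2/2$ and density $p^*\le p$. Suppose that \eqref{eq:conditions} holds. Then w.o.p., either some stage is busy, or at the end of the test $T$ contains a secured independent set of order at least $(1-\eps)k$.
\end{lem}

\begin{proof}
Generate the test draws of each stage by the two-list coupling, using separate lists for different stages. For each $b$, let $y_b$ and $z_b$ be independent Poisson variables with means $(1+4\eps)Y_b$ and $(1-3\eps)M_b$. Let $\mathcal Y_b$ be the set of pairs among the first $y_b$ entries of the YES list of stage $b$, and let $\mathcal N_b$ be the set of pairs among the first $z_b$ entries of its NO list. Define
\[
\Gamma=\bigcup_{b}\Bigl(\mathcal Y_b\setminus\bigcup_{a<b}\mathcal N_a\Bigr).
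\]
The events $f\in\mathcal Y_b$ and $f\in\mathcal N_b$, over all $f\in L$ and all $b$, are mutually independent, with
\[
\Pr[f\in\mathcal Y_b]\le(1+4\eps)h_bY_b/M_b,\qquad\Pr[f\notin\mathcal N_b]=e^{-(1-3\eps)h_b}.
\]
Thus $\Gamma$, viewed as a graph on $T$, contains the pairs of $L$ independently, each with probability at most $p^*$. By Lemma~\ref{lem:independent}, w.o.p.\ $\alpha(\Gamma)\ge(1-\eps)k$. Since $\sum h_b\ge\log^2n$, w.o.p.\ every pair of $L$ lies in some $\mathcal N_b$.

A test draw is blank with probability at least $1-\eps$, and $\eps^2Y_b\ge\log^2n$. So by Chernoff bounds, w.o.p.\ the following hold for all $b$. At least $Y_b$ of the first $\lceil(1+3\eps)Y_b\rceil$ entries of the YES list are blank; $y_b\ge(1+3\eps)Y_b$; and $z_b\le(1-2\eps)M_b$.

Assume all of these events, and suppose that no stage is busy. A blank draw uses no turn, so the main try that follows it has the same answer. Hence stage $b$ reads fewer than $Y_b$ blanks from its YES list, and so it reads at most $(1+3\eps)Y_b\le y_b$ entries of that list. It therefore reads at least $(1-2\eps)M_b\ge z_b$ entries of its NO list.

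It follows that every pair of $\mathcal N_b$ is tried in stage $b$. In particular, no pair in $T$ is legal after the test. An edge built inside $T$ in stage $b$ lies in $\mathcal Y_b$ and was not tried in an earlier stage, so it lies in $\Gamma$. Thus every independent set of $\Gamma$ is a secured independent set of the game.
\end{proof}

\subsection{Closing pairs}

We next show that a busy stage closes at least about as many pairs as it would if Decider answered at random. We need a version of the bucket lemma of \cite{FHW}, and we include their conditioning argument.

\begin{lem}\label{lem:bucket}
Let $t_1,\dots,t_N$ be a uniformly random ordering of a set $T'$. Let $A\subseteq T'$ be chosen so that whether $t_j\in A$ is determined by $t_1,\dots,t_{j-1}$. Then for all $W\subseteq T'$ and $h,\delta>0$,
\[
\Pr\bigl[\,|A|\ge h\text{ and }|A\cap W|<(|W|/N-\delta)|A|\,\bigr]\le N(N+1)e^{-2\delta^2h}.
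\]
\end{lem}

\begin{proof}
Condition on the orders induced on $W$ and on $T'\setminus W$. The bits $\chi_j=\mathbf 1[t_j\in W]$ then form a uniformly random sequence with $|W|$ ones, and the choice of whether to select position $j$ depends only on the earlier bits. Extend this selection rule arbitrarily to all sequences of bits, and suppose instead that the bits are independent with mean $|W|/N$. The selected bits are then an initial segment of a sequence of independent bits with the same mean. By Hoeffding's inequality and a union bound over the length of this segment, the event has probability at most $Ne^{-2\delta^2h}$. We recover the original distribution by conditioning on $\sum\chi_j=|W|$. This is the most likely value of the sum, so it has probability at least $1/(N+1)$.
\end{proof}

\begin{lem}\label{lem:closing}
Consider a stage of epoch $i$, with target $T'$, and let $\delta=n^{-1/10}$. W.o.p., if the stage is busy, then at its end $T'$ contains at most
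\[
\bigl(e^{-(1-2\eps)n\rho_i^2}+2\delta\bigr)N^2/2
\]
open pairs.
\end{lem}

\begin{proof}
Fix $u\in U$. Let $O$ be the graph of open pairs in $T'$ just before the pairs from $u$ to $T'$ are tried. Write $qN^2/2$ for its number of edges and $O(x)$ for the neighborhood of $x$ in $O$. Let $A$ be the set of neighbors that $u$ receives in $T'$. Condition on the history so far and on all the test draws. Lemma~\ref{lem:bucket} then applies to $A$, and shows that w.o.p., if $|A|\ge n^{1/3}$, then
\[
|A\cap O(x)|\ge(|O(x)|/N-\delta)|A|\qquad\text{for all }x\in T'.
\]
Summing this over $x\in T'$ gives
\[
\sum_{y\in A}|O(y)|=\sum_{x\in T'}|A\cap O(x)|\ge(q-\delta)N|A|.
\]
Summing it over $x\in A$ then shows that $A$ contains at least $(q-2\delta)|A|^2/2$ edges of $O$. All of these become closed. So if $q'N^2/2$ pairs remain open, then
\[
q'-2\delta\le(q-2\delta)\bigl(1-|A|^2/N^2\bigr).
\]

Let $a_u=|A|$ if $|A|\ge n^{1/3}$, and $a_u=0$ otherwise. We have shown that w.o.p., for every $u$, the quantity $\max(q-2\delta,0)$ is multiplied by at most $e^{-a_u^2/N^2}$ while $u$ is processed. It starts at most $1$. If the stage is busy, then $\sum_ua_u\ge|U|(\rho_iN-n^{1/3})$. Since $n^{1/3}/(\rho_iN)\le n^{-1/6+o(1)}$, convexity gives
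\[
\sum_{u\in U}a_u^2/N^2\ge|U|\bigl(\rho_i-n^{1/3}/N\bigr)^2\ge(1-2\eps)n\rho_i^2.\qedhere
\]
\end{proof}

\subsection{Proposer's strategy works}

\begin{proof}[Proof of Theorem~\ref{thm:proposer}]
Put
\[
q_i=(1+4\eps)(1+\eps)^{-i},\qquad k=\sqrt{2en}\,(\log n-25\log\log n).
\]
It suffices to secure an independent set of order $(1-\eps)k$. We show by induction that w.o.p., at the start of each epoch $i$, either Proposer has already done so, or $T_i$ contains at most $q_iN^2/2$ open pairs. This is clear for $i=0$. Suppose that $T_i$ satisfies this bound.

The test in epoch $i$ is admissible, since $|L|\le N^2\le M$, $\rho_i=n^{-1/2+o(1)}$, and $B\eps=\log^2n$. Its density satisfies
\[
p^*\le\frac{(1+4\eps)\eps\rho_i}{1-e^{-(1-3\eps)\eps}}\le(1+9\eps)\rho_i.
\]
Take $p=(1+9\eps)\rho_i$ and $q=q_i$. Then $pq=(1+O(\eps))/\sqrt{2en}$, so
\[
k\,e^{(1+5\eps)pqk/2}=O\bigl(n(\log n)^{-23/2}\bigr)\le\eps^4N.
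\]
The other conditions in \eqref{eq:conditions} hold because $(1+\eps)^K=O(\log^9n)$. By Lemma~\ref{lem:test}, we may assume that some stage of epoch $i$ is busy.

Suppose that $i<K$. For $a,x>0$ we have $xe^{-ax^2}\le(2ea)^{-1/2}$. Hence
\[
e^{-(1-2\eps)n\rho_i^2}+2\delta\le\frac{(1+\eps)^{-i}}{\sqrt{1-2\eps}}+2\delta
=\frac{1+2\eps+O(\eps^2)}{(1+\eps)^{i+1}}+2\delta\le q_{i+1}.
\]
By Lemma~\ref{lem:closing}, w.o.p.\ the target of the busy stage contains at most $q_{i+1}N^2/2$ open pairs. The same is then true of $T_{i+1}$, which completes the induction.

Finally, suppose that $i=K$. In the busy stage, some $u\in U$ receives at least $\rho_KN\ge\sqrt n\log^2n>k$ neighbors. These form a secured independent set.
\end{proof}

Theorems~\ref{thm:decider} and~\ref{thm:proposer} together prove Theorem~\ref{thm:main}.

\section{Other forbidden subgraphs}\label{sec:H}

Fix a strictly $2$-balanced graph $H$ containing a cycle. Write $v=v_H$ and $\theta=1/m_2(H)$, so that $0<\theta<1$. Define
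\[
\varphi(F)=v_F-2-\theta(e_F-1).
\]
Then $\varphi(K_2)=\varphi(H)=0$, and $\varphi(F)>0$ for every proper subgraph $F$ of $H$ with at least three vertices. It follows that $H$ is $2$-connected. Indeed, it has no isolated vertices, and if it were the union of two graphs $F_1,F_2$, each with an edge and with at most one common vertex, then $\varphi(H)\ge\varphi(F_1)+\varphi(F_2)+1-\theta>0$. In this section we set
\[
\beta=(1+\theta)/2,\qquad\tau=(\theta+\beta)/2,\qquad N=n^\beta.
\]

Proposer again tests one target while closing pairs in the next. The new difficulty is that the edges she needs for closing may themselves become illegal, particularly when Decider says YES often. She therefore spreads her main tries over several disjoint sets. Each of these receives only a sparse graph, and gives each pair of the target a nearly independent chance of being closed.

\subsection{Closing pairs in the $H$-game}

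Given disjoint sets $U_1,\dots,U_\ell$ of order $m$ and a further disjoint set $T'$ of order $N$, let $Q$ be the set of pairs that lie inside some $U_j$ or join some $U_j$ to $T'$.

\begin{lem}\label{lem:Hclosing}
There are constants $\eta\in(0,1/25]$ and $c,\gamma,\ell_0>0$, depending only on $H$, with the following property. Let $\ell_0\le\ell\le\log^2n$ and $n/\log^4n\le m\le n$. Suppose that Proposer tries at most $|Q|$ independent uniformly random pairs from $Q$, and that no other pair meeting $U_1\cup\dots\cup U_\ell\cup T'$ is proposed before or between these tries. Put
\[
Y=2\eta m^{-\theta}|Q|,\qquad q=\max(e^{-c\ell},n^{-\tau}).
\]
Then with probability $1-O(n^{-\gamma})$, either fewer than $Y$ of these tries have answer YES, or afterwards $T'$ contains at most $qN^2/2$ open pairs.
\end{lem}

\begin{proof}
Use the two-list coupling, and let $y^*$ and $z^*$ be independent Poisson variables with means $Y/2$ and $2|Q|$. Let $\Gamma$ be the set of pairs among the first $y^*$ entries of the YES list, and let $\Delta$ be the set of pairs among the first $z^*$ entries of the NO list. These are independent binomial random subgraphs of $Q$. A pair lies in $\Gamma$ with probability $p=1-\exp(-\eta m^{-\theta})=(1+o(1))\eta m^{-\theta}$, and in $\Gamma\setminus\Delta$ with probability $e^{-2}p$. W.o.p.\ $y^*\le Y$ and $z^*\ge|Q|$.

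Assume these two inequalities, and suppose that at least $Y$ tries have answer YES. Up to the $y^*$th such try, every edge built in $Q$ lies in $\Gamma$. By that time every pair of $\Gamma\setminus\Delta$ has been tried, with answer YES at its first try. It was then accepted unless it was closed, in which case it lies in a copy of $H$ in $\Gamma$, as $H$ is connected.

For a pair $xy$ in $T'$, a \emph{witness in $U_j$} is a graph $W$ not containing $xy$ such that $W+xy$ is a copy of $H$ whose other $v-2$ vertices lie in $U_j$. By the previous paragraph, $xy$ becomes closed if
\begin{equation}\label{eq:witness}
\text{some witness }W\subseteq\Gamma\setminus\Delta\text{ shares no edge with any copy of $H$ in }\Gamma.
\end{equation}
It remains to bound the number of pairs for which \eqref{eq:witness} fails, which is a question about $\Gamma$ and $\Delta$ alone.

Fix $\gamma_0>0$ smaller than $1-\beta$ and smaller than every positive value of $\varphi$ on subgraphs of $H$. Put $\sigma=\eta^{e_H-1}$ and $r=\lceil4/\gamma_0\rceil$. The expected number of witnesses in $U_j$ that lie in $\Gamma$ is $O(m^{v-2}p^{e_H-1})=O(\sigma)$. If $F$ is a fixed copy of a proper subgraph of $H$ with $v_F\ge3$, then the expected number of ways to extend $F$ to a copy of $H$ by new edges of $\Gamma$ is
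\begin{equation}\label{eq:extend}
O(n^{v-v_F}p^{e_H-e_F})\le n^{-\varphi(F)+o(1)}=O(n^{-\gamma_0}).
\end{equation}

\medskip\noindent\emph{Step 1: copies that leave $U_j\cup\{x,y\}$.}
Fix $xy$. Call a copy of $H$ in $Q$ \emph{$j$-remote} if it has a vertex outside $U_j\cup\{x,y\}$. Call $j$ \emph{spoiled} for $xy$ if $\Gamma$ contains a witness $W$ in $U_j$ and a $j$-remote copy $H'$ that shares an edge with $W$.

Let $R$ be a fixed subgraph of $Q$ of bounded size with no vertex in $U_j$. We claim that, conditional on $R\subseteq\Gamma$, the expected number of such pairs $(W,H')$ in $\Gamma$ is $O(n^{-\gamma_0})$. Every edge of $W$ meets $U_j$, so the expected number of choices of $W$ is still $O(1)$. Given $W$, there are boundedly many possibilities for $F=H'\cap(W\cup R)$, and $F$ contains an edge of $W$. There are three cases.
\begin{itemize}
\item If $v_F\ge3$ and $F\ne H'$, we apply \eqref{eq:extend}.
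\item If $v_F=2$, then $H'$ has a vertex in $T'$ outside $F$. For otherwise $H'$ has at most one vertex in $T'$, namely $x$ or $y$. By $2$-connectivity its other vertices all lie in $U_j$, so it is not $j$-remote. The expected number of choices of $H'$ is therefore $O(Nn^{v-3}p^{e_H-1})\le n^{\beta-1+o(1)}=O(n^{-\gamma_0})$.
\item The case $F=H'$ cannot occur. If it did, let $J$ and $J'$ be the graphs formed by the edges of $H'$ in $W$ and in $R$. Both have an edge, since $e_W<e_H$. Each has a vertex outside $T'$, and they share no vertices other than $x$ and $y$. By $2$-connectivity, they share both. Then $0=\varphi(H')=\varphi(J+xy)+\varphi(J')$. But $\varphi(J+xy)\ge0$ because $J+xy\subseteq W+xy$, and $\varphi(J')>0$ because $J'$ is a proper subgraph of $H'$ with at least three vertices.
\end{itemize}
This proves the claim.

Each graph $W\cup H'$ meets at most $v$ of the sets $U_j$. So if at least $rv$ indices are spoiled for $xy$, we can greedily choose triples $(j_t,W_t,H'_t)$ as above, for $1\le t\le r$, such that $U_{j_t}$ is disjoint from all the earlier graphs $W_{t'}\cup H'_{t'}$. Applying the claim $r$ times shows that the expected number of such sequences is $O((\ell n^{-\gamma_0})^r)\le n^{-3}$. Hence, with probability at least $1-1/n$, every pair in $T'$ has fewer than $rv$ spoiled indices.

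\medskip\noindent\emph{Step 2: copies inside $U_j\cup\{x,y\}$.}
Call $j$ \emph{good} for $xy$ if some witness $W\subseteq\Gamma\setminus\Delta$ in $U_j$ shares no edge with any copy of $H$ in $\Gamma[U_j\cup\{x,y\}]$. If some index is good and not spoiled, then \eqref{eq:witness} holds.

Let $X$ be the number of witnesses in $U_j$ that lie in $\Gamma\setminus\Delta$. Let $X'$ count the pairs $(W,H')$ such that $W\subseteq\Gamma$ is a witness in $U_j$, and $H'\ne W+xy$ is a copy of $H$ in $\Gamma[U_j\cup\{x,y\}]+xy$ that shares an edge with $W+xy$. If $X\ge2$, then $X'\ge X$, since any two witnesses give copies of $H$ sharing $xy$. If $X=1$ and $j$ is not good, then $X'\ge1$. Thus
\[
\mathbf 1[j\text{ is good}]\ge X-X'.
\]
Write $X'=X_1+X_2$, where $X_1$ counts the pairs in which $H'$ and $W+xy$ have exactly two common vertices. There are constants $c_1,C_1>0$ depending only on $H$, and not on $\eta$, such that
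\[
\E X\ge c_1\sigma,\qquad\E X_1\le C_1\sigma^2.
\]
By \eqref{eq:extend}, $\E X_2=O(n^{-\gamma_0})$. We now fix $\eta\le1/25$ so that $C_1\sigma\le c_1/8$.

Let $\mathcal F$ record the restrictions of $\Gamma$ and $\Delta$ to the sets $U_1,\dots,U_\ell$. Splitting by isomorphism type, we see that $\E[X\mid\mathcal F]$ and $\E[X_1\mid\mathcal F]$ are linear combinations, with deterministic nonnegative coefficients, of boundedly many subgraph counts in the binomial random graphs $(\Gamma\setminus\Delta)[U_j]$ and $\Gamma[U_j]$ respectively. Each graph being counted lies in a union of two copies of $H$ with two common vertices. Every subgraph $F$ of $H$ with an edge has $v_F-\theta e_F\ge2-\theta$. So every subgraph $F$ of such a union with an edge has $v_F-\theta e_F\ge2-2\theta>\gamma_0$. By the standard variance estimate \cite[Lemma 3.5]{JLR}, the variance of each count divided by the square of its mean is
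\[
O\Bigl(\max_Fm^{-v_F}p^{-e_F}\Bigr)=O(n^{-\gamma_0}).
\]
Apply Chebyshev's inequality to these counts and Markov's inequality to $\E[X_2\mid\mathcal F]$. With probability $1-O(n^{-\gamma_0/3})$, we obtain for all $j$ that
\begin{equation}\label{eq:good}
\Pr[j\text{ is good}\mid\mathcal F]\ge\frac{c_1\sigma}2-2C_1\sigma^2-O(n^{-\gamma_0/2})\ge\frac{c_1\sigma}5=:\kappa.
\end{equation}
By symmetry, this conditional probability is the same for all pairs $xy$.

\medskip\noindent\emph{Step 3: counting the open pairs.}
Put $c=\kappa/16$, and choose $\ell_0$ so that $\kappa\ell_0/2\ge rv$ and $e^{-c\ell_0}\le1/2$. Call $xy$ \emph{poor} if it has fewer than $rv$ good indices. On the event of Step 1, every pair that is not poor satisfies \eqref{eq:witness}.

Condition on an outcome of $\mathcal F$ satisfying \eqref{eq:good}. Whether $j$ is good for $xy$ now depends only on the pairs between $\{x,y\}$ and $U_j$. These events are independent over $j$, so by Chernoff's bound $xy$ is poor with probability at most $e^{-\kappa\ell/8}\le q/2$. Moreover, disjoint pairs are poor independently. The number of poor pairs thus has mean at most $qN^2/4$ and variance at most $2N\cdot qN^2/4$. By Chebyshev's inequality, it exceeds $qN^2/2$ with probability at most $8/(qN)\le8n^{\tau-\beta}$. The lemma follows with $\gamma=\min(\gamma_0/3,\beta-\tau)$.
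\end{proof}

\subsection{Proposer's strategy in the $H$-game}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Take the constants of Lemma~\ref{lem:Hclosing}, fix an integer $\ell_1\ge\max(\ell_0,3/c)$, and let $K=\lceil\log n\rceil$. Proposer starts with a target $T_1$ of order $N$. In epoch $i$, for $1\le i\le K$, she takes $\ell=i\ell_1$ unused sets $U_1,\dots,U_\ell$ of order $m=n/(4\ell_1i^3)$, and an unused target $T'=T_{i+1}$ of order $N$. In total this requires at most $\sum_in/(4i^2)+(K+1)N<n$ vertices.

With $Q$ and $Y$ as in Lemma~\ref{lem:Hclosing}, she tests $T_i$ using $B=\lceil\log^2n\rceil$ stages and parameters
\[
(M_b,h_b,Y_b)=\Bigl(\frac{|Q|}{2b^2},\,1,\,Y\Bigr).
\]
The main tries are independent uniformly random pairs from $Q$. There are fewer than $|Q|$ of them, so Lemma~\ref{lem:Hclosing} applies. The test is admissible, since $M_b=n^{2-o(1)}$, $|L|\le n^{2\beta}$, and $Y=n^{2-\theta-o(1)}$. As $\sum_{b\ge1}b^2e^{-(b-1)}<5.5$, its density satisfies
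\[
p^*\le(1+4\eps)\,4\eta m^{-\theta}\sum_{b\ge1}b^2e^{-(1-3\eps)(b-1)}\le m^{-\theta}\le4\ell_1i^3n^{-\theta}.
\]

Suppose that $T_i$ contains at most $i^{-3}N^2/2$ open pairs at the start of epoch $i$, as it does for $i=1$. We apply Lemma~\ref{lem:test} with
\[
p=4\ell_1i^3n^{-\theta},\qquad q=i^{-3},\qquad k=\frac{\beta-\theta}{4\ell_1}\,n^\theta\log n.
\]
The conditions \eqref{eq:conditions} hold, since $ke^{(1+5\eps)pqk/2}=n^{\tau+o(1)}$ and $\tau<\beta$. So w.o.p., either Proposer secures an independent set of order $(1-\eps)k$, or some stage is busy. If some stage is busy, then at least $Y$ main tries have answer YES. By Lemma~\ref{lem:Hclosing}, apart from an event of probability $O(n^{-\gamma})$, the target $T_{i+1}$ then contains at most
\[
\max(e^{-3i},n^{-\tau})N^2/2\le(i+1)^{-3}N^2/2
\]
open pairs, and the argument continues in the next epoch.

Thus with probability $1-O(Kn^{-\gamma})$, either Proposer secures an independent set of order $(1-\eps)k$ in some epoch, or $T_{K+1}$ contains at most $n^{-\tau}N^2/2$ open pairs after epoch $K$. In the second case, Tur\'an's theorem gives a subset of $T_{K+1}$ of order at least $N/(1+n^{-\tau}N)\ge n^\tau/2>k$ that contains no open pair. Since $T_{K+1}$ contains no edges, this is a secured independent set.

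This proves the first assertion, with $c_H=(\beta-\theta)/(8\ell_1)$. The second follows from the upper bound of Guo and Warnke \cite[Theorem 2]{GW}.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} leaves open the coefficient of $\log\log n$. We have not tried to optimize the constant $30$. It is possible that at this level of precision Decider gains something by reacting to Proposer's moves.

Theorem~\ref{thm:H} shows that answering at random is optimal up to a constant factor for every strictly $2$-balanced graph containing a cycle. We have not shown that the threshold is sharp when $H\ne K_3$. For the triangle, Proposer closes pairs using only edges between $U$ and the target, and none of those edges is ever illegal. For other graphs she also needs edges inside $U$, which obstruct one another and cannot be proposed afresh for each target. Finding the constant for $K_4$ or $C_4$ therefore seems to require a new idea. Finally, Theorem~\ref{thm:H} says nothing about graphs that are not strictly $2$-balanced, and it would be interesting to find the order of $RPS(H;n)$ for those as well.

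\end{document}
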